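\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\J}{\mathcal J}
\newcommand{\oJ}{\overline{\mathcal J}}
\newcommand{\oL}{\overline L}
\newcommand{\oS}{\overline S}
\newcommand{\ow}{\overline w}
\newcommand{\bi}{\mathbf i}

\title{A short proof of the Reduction Theorem for lattice cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Reduction Theorem of L\'aszl\'o and N\'emethi computes the lattice
cohomology of a negative definite plumbing tree from a lattice with one
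coordinate for each `bad' vertex. We give a short proof of it, for every
family of bad vertices and every $spin^c$--structure, at the level of
homotopy types. The proof rests on one observation. If a rectangle has width
at most one in the bad directions, then Artin's criterion, applied to its
diagonal, produces a face which can be pushed inwards without raising the
weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected negative definite plumbing graph whose plumbed
3--manifold is a rational homology sphere. N\'emethi's {\em lattice
cohomology} $\bH^*(G,k)$ \cite{N05,N08} collects the cohomology groups of the
sublevel sets $S_N\subset\R^s$ of a Riemann--Roch weight function. Here $s$ is
the number of vertices of $G$.

A set of $\nu$ vertices is a {\em family of bad vertices} if $G$ can be made
rational by lowering their decorations. The {\em Reduction Theorem} says that
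$\bH^*(G,k)$ can then be computed from the sublevel sets $\oS_N$ of an
explicit weight function in only $\nu$ variables. It is the main theorem on
lattice cohomology in L\'aszl\'o's thesis \cite[\S 3.3]{La}. It is joint work
of L\'aszl\'o and N\'emethi, published in \cite{LN}, and it grew out of the
cases $\nu\leq 1$ studied in \cite{N05,N08}.

\subsection{}
The proof in \cite{La,LN} shows that the projection $\phi$ to the bad
coordinates has non--empty contractible fibres over $\oS_N$. It has four
stages. Blow--ups separate the bad vertices. A theory of generalized Laufer
sequences retracts each fibre into a unit cube. An induction over decorated
trees, with three preliminary reductions and a case analysis, proves that the
fibre is non--empty. A selection procedure then orders two further families of
retractions, which contract it.

We know of no other proof for general $\nu$. For instance, the filtered
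version of the theorem \cite[Theorem 4.5.3]{N23} is deduced from the original
argument. (We have not been able to compare our proof with the account of
lattice cohomology in the monograph \cite{N22}.)

\subsection{}
The proof below needs none of the four stages. Call a rectangle {\em thin} if
its sides in the bad directions have length at most one. We show that
\begin{center}
{\em the intersection of $S_N$ with a thin rectangle is empty or contractible.}
\end{center}
The reason is that the Riemann--Roch expression of the diagonal of such a
rectangle does not involve the decorations of the bad vertices. It is
therefore positive, by Artin's criterion. This forces the weight to be
monotone across one of the faces, and we can pass to a smaller thin rectangle.

We apply this to the preimages of {\em closed} cubes of $\oS_N$, instead of
the preimages of points. These are non--empty for an obvious reason, and the
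Mayer--Vietoris sequence finishes the proof.

\subsection{}
Several ingredients are old. The retraction of a rectangle across a face
(Lemma \ref{lem:push}) and the passage to the first quadrant (\ref{par:I}) are
due to N\'emethi \cite[3.2.4, 3.3.4]{N08}. The statement of Lemma \ref{lem:x}
and the two propositions of Section \ref{s:4} are from \cite{La,LN}. Those
works also use Artin's criterion to find a direction of descent, for cycles
supported away from the bad vertices. Testing a map on the preimages of closed
cells is the principle of Quillen's Theorem~A \cite{Q}, which N\'emethi and
Schefler use for a different lattice homology in \cite{NS}.

The new step is Lemma \ref{lem:key}. It applies Artin's criterion to the
diagonal of an arbitrary thin rectangle, in bad and non--bad directions alike,
and allows either of two opposite faces to move. All the lemmas that we use
are proved here.

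\subsection{}
Section \ref{s:2} fixes the definitions, and Section \ref{s:3} states and
proves the theorem. Section \ref{s:4} is not needed for the proof. It recovers
two further facts from \cite{La,LN}, including the contractibility of the
fibres over points, and ends with an example.

\section{Preliminaries}\label{s:2}

\subsection{Plumbing graphs}
Throughout, $G$ is a tree with vertex set $\J$, $|\J|=s$, with Euler
decorations $e_j$ and with all genera zero. The lattice
$L=\bigoplus_{j\in\J}\Z E_j\subset\R^s$ carries the intersection form:
$(E_j,E_j)=e_j$, and for $i\neq j$ the number $(E_i,E_j)$ is $1$ if $i$ and
$j$ are adjacent and $0$ otherwise. The form is assumed negative definite. Its
dual lattice is $L'\subset L\otimes\Q$.

We write $x=\sum_jx_jE_j$ and $|x|=\{j: x_j\neq0\}$. The relation $\leq$ and
the operations $\min$, $\max$ are coordinatewise, and $x<y$ means $x\leq y$,
$x\neq y$. The off--diagonal entries of the form are non--negative, so
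\begin{equation}\label{eq:mono}
x\leq y\ \text{ and }\ x_j=y_j\quad\Longrightarrow\quad (x,E_j)\leq (y,E_j).
\end{equation}

The canonical cycle $k_{can}\in L'$ is given by $(k_{can},E_j)=-e_j-2$. For a
characteristic element $k\in k_{can}+2L'$ put $\chi_k(x)=-(x,x+k)/2$. This is
an integer valued function on $L$ with finite sublevel sets. For
$\chi:=\chi_{k_{can}}$ the definition reads
\begin{equation}\label{eq:chi}
2\chi(d)=\sum_{j\in\J}d_j\,\big(2-(d-E_j,E_j)\big).
\end{equation}

\subsection{The distinguished representatives}
Fix a $spin^c$--structure, that is, a class $[k]=k+2L$ of characteristic
elements. Its {\em distinguished representative} \cite[5.4--5.5]{N05} is
$k_r=k_{can}+2l'$, where $l'\in L'$ is the minimal cycle such that
$k_{can}+2l'\in[k]$ and $(l',E_j)\leq0$ for all $j$. Minimality says that
\begin{equation}\label{eq:min}
\text{if $a\in L$ and $a<0$, then $(a+l',E_j)\geq1$ for some $j\in\J$.}
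\end{equation}
We abbreviate $w:=\chi_{k_r}$. Expanding the quadratic function, for
$x,d\in L$ we get
\begin{equation}\label{eq:add}
w(x+d)-w(x)=\chi(d)-(x+l',d).
\end{equation}
Since $\chi(E_j)=1$, a special case is
\begin{equation}\label{eq:step}
w(x+E_j)-w(x)=1-(x+l',E_j).
\end{equation}

\subsection{Lattice cohomology}\label{ss:lc}
A {\em cube} is a closed cell, of any dimension, of the decomposition of
$\R^n$ into unit cubes with vertices in $\Z^n$. Let $T$ be $\R^n$ or
$[0,\infty)^n$, and let $u:T\cap\Z^n\to\Z$ have finite sublevel sets. Let
$S_N(u)$ be the union of the cubes of $T$ on whose vertices $u\leq N$. Then
\[
\bH^q(T,u)=\bigoplus_{N\in\Z}H^q(S_N(u),\Z)
\]
is a graded $\Z[U]$--module. The $N$--th summand has degree $2N$, and $U$ acts
by restriction from $S_{N+1}(u)$ to $S_N(u)$. (There is an equivalent
definition by a cochain complex, whose part of degree $2N$ is the cellular
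cochain complex of $S_N(u)$; see \cite[3.1.12]{N08}.) We write
$S_N:=S_N(w)\subset\R^s$ and $\bH^*(G,k_r):=\bH^*(\R^s,w)$.

\subsection{Rational graphs and `bad' vertices}
A graph is {\em rational} if it satisfies Artin's criterion \cite{A62,A66}:
$\chi(d)\geq1$ for every $d\in L$ with $d>0$. A subset $\oJ\subseteq\J$ is a
{\em family of bad vertices} if $G$ becomes rational when the $e_j$,
$j\in\oJ$, are replaced by suitable integers $e_j'\leq e_j$.

We fix any such family. It need not be minimal, and its members may be
adjacent. Set $\nu=|\oJ|$ and $\J^*=\J\setminus\oJ$, and let
$\phi:\R^s\to\R^\nu$ be the projection to the $\oJ$--coordinates.

\begin{definition}
A cycle $d\in L$, $d\geq0$, is {\em thin} if $d_j\leq1$ for all $j\in\oJ$. For
$a\leq b$ in $L$, the rectangle $R(a,b)=\{x\in\R^s: a\leq x\leq b\}$ is
{\em thin} if $b-a$ is thin.
\end{definition}

\begin{lemma}\label{lem:artin}
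If $d>0$ is thin, then $\chi(d)\geq1$.
\end{lemma}

\begin{proof}
The decoration $e_j$ enters \eqref{eq:chi} only through the term
$-d_j(d_j-1)e_j$, which is zero for $j\in\oJ$. Hence $\chi(d)$ has the same
value on $G$ as on the rational graph with decorations $e_j'$.
\end{proof}

\section{Reduction Theorem}\label{s:3}

\subsection{Special cycles}
The reduced weight function is defined by means of the following cycles.

\begin{lemma}\label{lem:x}
Let $\bi\in\Z^\nu$. Among the cycles $x\in L$ with
\begin{itemize}
\item[(a)] $\phi(x)=\bi$,
\item[(b)] $(x+l',E_j)\leq0$ for all $j\in\J^*$,
\end{itemize}
there is a least one, denoted by $x(\bi)$. It minimizes $w$ on
$L\cap\phi^{-1}(\bi)$.
\end{lemma}

\begin{proof}
The minimum of $w$ on $L\cap\phi^{-1}(\bi)$ is attained at finitely many
points. Let $x$ be one of them which is maximal for $\leq$. Then
$w(x+E_j)>w(x)$ for $j\in\J^*$, so $x$ satisfies (b) by \eqref{eq:step}.

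Let $y$ be any cycle with (a) and (b), and put $z=\min\{x,y\}$. Each $z_j$
equals $x_j$ or $y_j$, so $z$ satisfies (a) and (b) by \eqref{eq:mono}. The
cycle $d=x-z\geq0$ is supported on $\J^*$, hence \eqref{eq:add} gives
$0\geq w(x)-w(z)\geq\chi(d)$. By Lemma \ref{lem:artin} we have $d=0$, that is,
$x\leq y$.
\end{proof}

\subsection{The statement}
On $\oL=(\Z_{\geq0})^\nu$ define $\ow(\bi):=w(x(\bi))$. As in \ref{ss:lc},
this gives spaces $\oS_N:=S_N(\ow)\subset[0,\infty)^\nu$ and a module
$\bH^*(\oL,\ow):=\bH^*([0,\infty)^\nu,\ow)$. Put also
$S_N^+:=S_N\cap[0,\infty)^s$.

\begin{theorem}[Reduction Theorem; L\'aszl\'o--N\'emethi]\label{thm:red}
For every class $[k]$ and every family $\oJ$ of bad vertices of $G$,
\[
\bH^*(G,k_r)\cong\bH^*(\oL,\ow)
\]
as graded $\Z[U]$--modules. More precisely, for every $N$ the two maps
\begin{equation}\label{eq:maps}
S_N\ \hookleftarrow\ S_N^+\ \xrightarrow{\ \phi\ }\ \oS_N
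\end{equation}
are homotopy equivalences.
\end{theorem}

\subsection{Proof of the theorem}

\begin{para}\label{par:glue}{\bf From cubes to $\oS_N$.}
The map $\phi$ sends cubes onto cubes, and $\ow(\phi(x))\leq w(x)$ for all
$x\in L$, $x\geq0$, by Lemma \ref{lem:x}. Thus $\phi(S_N^+)\subseteq\oS_N$.
For a subcomplex $Y\subseteq\oS_N$ consider the subcomplex
$\widetilde Y=S_N^+\cap\phi^{-1}(Y)$ of $S_N^+$. We will prove two statements.
\begin{itemize}
\item[(I)] {\em The map $x\mapsto\max\{x,0\}$ is a deformation retraction of
$S_N$ onto $S_N^+$.}
\item[(II)] {\em For every cube $C\subseteq\oS_N$, the space $\widetilde C$ is
non--empty and contractible.}
\end{itemize}

They imply the theorem. Indeed, $\phi:\widetilde Y\to Y$ induces an
isomorphism in cohomology for every $Y$, by induction on the number of cubes
in $Y$. If $Y$ is empty this is trivial, and if $Y$ is a cube it follows from
(II). Otherwise let $C$ be a maximal cube of $Y$, and let $Y'$ be the union of
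the other cubes of $Y$. Then $Y=C\cup Y'$, and the inductive hypothesis
applies to $C$, $Y'$ and $C\cap Y'$. The operation $Y\mapsto\widetilde Y$
preserves unions and intersections, so the Mayer--Vietoris sequence and the
five lemma complete the step.

The same induction shows that $\widetilde Y\to Y$ is a homotopy equivalence.
One replaces Mayer--Vietoris by the gluing theorem \cite[7.5.7]{Br}: a map
$A\cup B\to A'\cup B'$ of CW complexes is a homotopy equivalence if it
restricts to homotopy equivalences of subcomplexes $A\to A'$, $B\to B'$ and
$A\cap B\to A'\cap B'$.

Taking $Y=\oS_N$ and using (I), we see that both maps \eqref{eq:maps} are
homotopy equivalences. They commute with the inclusions of level $N$ into
level $N+1$, so the induced isomorphism of graded groups commutes with $U$.
\end{para}

\begin{para}{\bf Pushing a face.}
Both (I) and (II) come from the following move. Let $R=R(a,b)$ and
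$j\in|b-a|$. A {\em push} in direction $j$ is a retraction $r:R\to R'$ of one
of two types:
\begin{itemize}
\item[(i)] $R'=R(a+E_j,b)$ and $r(x)=\max\{x,a+E_j\}$, allowed if
$(a+l',E_j)\geq1$;
\item[(ii)] $R'=R(a,b-E_j)$ and $r(x)=\min\{x,b-E_j\}$, allowed if
$(b-E_j+l',E_j)\leq1$.
\end{itemize}
\end{para}

\begin{lemma}\label{lem:push}
Let $r:R\to R'$ be a push. For every $N$, the linear homotopy from the
identity to $r$ is a deformation retraction of $S_N\cap R$ onto $S_N\cap R'$.
\end{lemma}

\begin{proof}
Let $x\in R$ be a lattice point moved by $r$. In case (i) we have $x\geq a$
and $x_j=a_j$, so \eqref{eq:step} and \eqref{eq:mono} give
\[
w(x+E_j)-w(x)=1-(x+l',E_j)\leq 1-(a+l',E_j)\leq0.
\]
In case (ii) we have $x\leq b$ and $x_j=b_j$, and similarly
\[
w(x)-w(x-E_j)=1-(x-E_j+l',E_j)\geq1-(b-E_j+l',E_j)\geq0.
\]
Thus $w(r(x))\leq w(x)$ for all lattice points of $R$. For a cube
$C\subseteq S_N\cap R$, the convex hull of $C\cup r(C)$ is a cube whose
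vertices are the vertices of $C$ and their images under $r$. Hence it lies in
$S_N\cap R$, and it contains the track of $C$ under the homotopy.
\end{proof}

\begin{para}\label{par:I}{\bf Proof of (I).}
Choose $a\leq0\leq b$ in $L$ with $S_N\subseteq R(a,b)$. If $a<0$, then
\eqref{eq:min} provides $j$ with $(a+l',E_j)\geq1$. Here $a_j<0$, since
otherwise \eqref{eq:mono} would give $(a+l',E_j)\leq(l',E_j)\leq0$. So a push
of type (i) replaces $a$ by $a+E_j\leq0$. Repeat until $a=0$. The composite of
these pushes is $x\mapsto\max\{x,0\}$, and Lemma \ref{lem:push} gives (I).
\end{para}

\begin{para}{\bf Thin rectangles.}
The next lemma is the key step.
\end{para}

\begin{lemma}\label{lem:key}
Every thin rectangle which is not a point admits a push. Consequently,
$S_N\cap R$ is empty or contractible for every thin rectangle $R$ and every
$N$.
\end{lemma}

\begin{proof}
Let $R=R(a,b)$ with $d=b-a>0$ thin. By Lemma \ref{lem:artin}, some term of the
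sum \eqref{eq:chi} is positive. So there is $j\in|d|$ with
$(d-E_j,E_j)\leq1$, that is,
\[
(b-E_j+l',E_j)\ \leq\ (a+l',E_j)+1.
\]
If the integer $(a+l',E_j)$ is at least $1$, the push (i) is allowed. If it is
at most $0$, this inequality shows that the push (ii) is allowed.

The smaller rectangle is again thin, so finitely many pushes shrink $R$ to a
lattice point $p$. By Lemma \ref{lem:push}, $S_N\cap R$ deformation retracts
onto $S_N\cap\{p\}$.
\end{proof}

\begin{para}\label{par:II}{\bf Proof of (II).}
Let $C\subseteq\oS_N$ be a cube. Since $S_N$ is bounded,
$\widetilde C=S_N\cap R$ for the thin rectangle $R=C\times[0,c]^{\J^*}$, where
$c$ is a large integer. For any vertex $\bi$ of $C$ we have
$w(x(\bi))=\ow(\bi)\leq N$. By (I), the lattice point $\max\{x(\bi),0\}$
belongs to $S_N^+$, and it lies over $\bi$ because $\bi\geq0$. Hence
$\widetilde C$ is non--empty, and it is contractible by Lemma \ref{lem:key}.
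This proves (II), and with it Theorem \ref{thm:red}. \qed
\end{para}

\section{Complements and an example}\label{s:4}

\subsection{The fibres over points}
Some applications, such as the reduction of the topological Poincar\'e series
in \cite{La,LN}, use a statement from the original proof as well as the
theorem itself. That statement also follows from Lemma \ref{lem:key}.

\begin{proposition}
Every fibre of $\phi:S_N^+\to\oS_N$ is non--empty and contractible.
\end{proposition}

\begin{proof}
Write a thin rectangle as $R=\phi(R)\times R^*$, where $\phi(R)$ is a cube,
and put
\[
F(R)=\{y\in R^*:\ \phi(R)\times\{y\}\subseteq S_N\}.
\]
Call $R$ {\em full} if $S_N\cap R$ has a lattice point over each vertex of
$\phi(R)$. Let $p\in\oS_N$, let $C$ be the smallest cube containing $p$, and
take $R$ as in \ref{par:II}. We saw there that $R$ is full. Since $S_N$ is a
union of cubes, the fibre over $p$ is $\{p\}\times F(R)$.

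It therefore suffices to show that $F(R)$ is non--empty and contractible for
every full thin $R$. We use induction on the sum of the side lengths. If $R$
is a point, then so is $F(R)$. Otherwise Lemma \ref{lem:key} gives a push
$R\to R'$ in some direction $j$.

If $j\in\J^*$, the homotopy of Lemma \ref{lem:push} acts on the factor $R^*$
only. Hence $R'$ is full, and $F(R)$ deformation retracts onto $F(R')$.

If $j\in\oJ$, then $R$ has width one in direction $j$, and $R'$ is a face of
$R$. We pass to the {\em opposite} face $R''$, which is thin and full. For
$y\in F(R'')$, the homotopy moves $\phi(R'')\times\{y\}$ across all of
$\phi(R)\times\{y\}$ without leaving $S_N$. Hence $F(R)=F(R'')$.
\end{proof}

\subsection{The reduced weights}
In computations, $\ow$ is found from the following recursion. We write
$1_j=\phi(E_j)$.

\begin{proposition}
For $\bi\in\oL$ and $j\in\oJ$ one has
$\ow(\bi+1_j)-\ow(\bi)=1-(x(\bi)+l',E_j)$.
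\end{proposition}

\begin{proof}
Lemma \ref{lem:x} gives $\ow(\bi+1_j)\leq w(x(\bi)+E_j)$. By \eqref{eq:step},
this is the inequality $\leq$. The cycle $x(\bi+1_j)-E_j$ satisfies conditions
(a) and (b) for $\bi$, so it is $\geq x(\bi)$. Hence $d=x(\bi+1_j)-x(\bi)$ is
$E_j$ plus an effective cycle supported on $\J^*$. By \eqref{eq:add}, Lemma
\ref{lem:artin} and condition (b),
\[
\ow(\bi+1_j)-\ow(\bi)=\chi(d)-(x(\bi)+l',d)\geq1-(x(\bi)+l',E_j).\qedhere
\]
\end{proof}

\subsection{Example}
Lemma \ref{lem:key} fails for rectangles of width two in a bad direction. Take
the graph of the singularity $z_1^2+z_2^3+z_3^7=0$. It has a central vertex
$E_0$ with decoration $-1$, joined to three vertices $E_1,E_2,E_3$ with
decorations $-2,-3,-7$. The central vertex forms a family of bad vertices.

Let $k_r=k_{can}$, so that $l'=0$, and let $d=2E_0+E_1+E_2+E_3$. Then
$(d-E_j,E_j)=2$ for all $j$. Thus $\chi(d)=0$, and $R(0,d)$ admits no push.
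The space $S_0\cap R(0,d)$ is disconnected: it contains $0$ and $d$, and $0$
is an isolated point because $\chi(E_j)=1$ for all $j$.

\end{document}
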